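\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Ban}{\mathbb{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Asymptotics for large deviations: a short proof]{A short proof of the higher order asymptotics for large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Hebbar obtained weak and strong asymptotic expansions for large deviations of non-lattice weakly dependent random variables under spectral assumptions. We deduce their three main theorems from one elementary estimate, without using Edgeworth expansions. The argument also lowers the number of derivatives needed for the weak expansion and gives the coefficients in closed form.
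\end{abstract}
\maketitle

\section{Introduction}

Let $S_N=X_1+\dots+X_N$ be a sum of centred random variables with exponential moments. When the summands are independent and identically distributed (iid), Cram\'er's theorem identifies the exponential rate $I(a)$ at which $\Prob(S_N\geq aN)$ decays. The G\"artner--Ellis theorem does the same for many dependent sequences. Such a Large Deviation Principle (LDP) leaves the factor in front of $e^{-I(a)N}$ undetermined. Following Fernando and Hebbar \cite{FH}, we consider two ways of expanding it.

\begin{defin}[Strong expansions]
A strong expansion of order $r$ at the level $a$ is a relation
\[
\Prob(S_N\geq aN)e^{I(a)N}=\sum_{k=0}^{\lfloor r/2\rfloor}\frac{D_k(a)}{N^{k+1/2}}+o\big(N^{-\frac{r+1}{2}}\big).
\]
\end{defin}

\begin{defin}[Weak expansions]
A weak expansion of order $r$ on a normed space of functions is a relation of the same form for $\EXP(f(S_N-aN))e^{I(a)N}$, with coefficients depending on $f$ and with error $\|f\|\cdot o(N^{-\frac{r+1}{2}})$, uniformly in $f$.
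\end{defin}

For iid summands, strong expansions go back to Cram\'er \cite{Cr} and to Bahadur and Ranga Rao \cite{BaR}. General sequences are treated in \cite{CS,Jo} under conditions on the moment generating function. Weak expansions in the central limit regime are studied in \cite{Br,FL,FP}. In \cite{FH}, both kinds of expansions for the LDP are derived from spectral conditions of Nagaev--Guivarc'h type (see \cite{HH}), and in \cite{FH2} the same proofs are carried over to continuous time.

In \cite{FH} the law of $S_N-aN$ is tilted exponentially, and the weak expansion is obtained by Fourier inversion. If the test function has $q\geq2$ derivatives, the frequencies above $T$ are discarded at the cost $\cO(T^{1-q})$. This says nothing about the indicator of a half-line, so the strong expansion takes a longer route. An Edgeworth expansion of the tilted distribution function is constructed with the Berry--Esseen inequality. It is converted into a second weak expansion, valid for $C^1$ functions, and the indicator is then approximated by such functions.

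We avoid that route by truncating more carefully. The tilted measure is positive, and therefore the cost of discarding the frequencies above $T$ is controlled by the frequencies \emph{below} $T$. It is only $\cO(T^{-q}N^{-1/2})$, and a function with a jump is allowed as the case $q=1$. The integral that remains is expanded by one application of Taylor's formula. The weak expansion, the strong expansion and the first order asymptotics then correspond to three choices of $q$ and $T$.

The ingredients are classical, and our contribution is to combine them in this way. The closest argument that we know is that of Xiao, Grama and Liu \cite{XGL} for random matrix products. They also bypass Edgeworth expansions, by band-limited smoothing and the saddle point method, and they obtain the leading term. Such smoothing is standard for local limit theorems \cite{St}, and the leading term is deduced from a local limit theorem in \cite{CS}. Our truncation estimate, Lemma~\ref{Trunc}, combines Esseen's bound for concentration functions \cite{Es} with the idea of one-sided approximation, for which see \cite{FG,Li}. Lemma~\ref{Spectral} collects the usual spectral estimates; the observation that (B4) improves under iteration is from \cite{FL,FH}. The rescaling and parity argument is a textbook form of Laplace's method (see \cite{Et}), and the resulting expression for the coefficients is Perron's formula (see \cite{Ne}).

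Section~\ref{Results} contains the hypotheses and the theorems. They are proved in Section~\ref{Proofs}. Apart from basic analysis, the only result we quote is the analytic perturbation theorem for a simple eigenvalue, which is already needed to state the hypotheses. Section~\ref{Eg} illustrates the results for iid sequences.

We write $\wh g(s)=\int e^{-isx}g(x)\,dx$. Unless stated otherwise, constants may depend on the sequence $S_N$, its spectral data, and $a,q,r$, but not on $N$, $T$ or the test function.

\section{Main Results}\label{Results}

The setting is that of \cite[Section 2]{FH}. We are given bounded operators $\cL_z$ on a complex Banach space $\Ban$, together with $v\in\Ban$ and $\ell\in\Ban'$, such that for some $\delta>0$
\begin{equation}\label{Coding}
\EXP(e^{zS_N})=\ell(\cL_z^Nv),\qquad |\mathrm{Re}\,z|<\delta,\quad N\geq1.
\end{equation}

\noindent\underline{\textbf{Condition $[B]$}}: The following hold, the last three for every $\theta\in(-\delta,\delta)$.
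\begin{itemize}
\item[(B1)] In operator norm, $\cL_z$ is continuous for $|\mathrm{Re}\,z|<\delta$ and holomorphic for $|z|<\delta$.
\item[(B2)] The spectrum of $\cL_\theta$ consists of a simple eigenvalue $\lambda(\theta)>0$ and a subset of a disc about $0$ of smaller radius. Moreover, $\lambda(0)=1$.
\item[(B3)] For real $s\neq0$, the spectral radius of $\cL_{\theta+is}$ is less than $\lambda(\theta)$.
\item[(B4)] There are $r_1,r_2,K,N_0>0$ such that $\|\cL_{\theta+is}^N\|\leq\lambda(\theta)^NN^{-r_2}$ whenever $N>N_0$ and $K\leq|s|\leq N^{r_1}$.
\end{itemize}

By (B1), (B2) and analytic perturbation theory \cite[Chapter VII, \S1.3]{Kato}, each $\theta\in(-\delta,\delta)$ has a complex neighbourhood on which
\begin{equation}\label{Decomp}
\cL_z^N=\lambda(z)^N\Pi_z+\Lambda_z^N,\qquad N\geq1.
\end{equation}
Here the eigenvalue $\lambda(z)$, its eigenprojection $\Pi_z$ and the operator $\Lambda_z$ are holomorphic in $z$, and the spectral radius of $\Lambda_z$ is less than $\lambda(\theta)$. Put $\Omega=\log\lambda$.

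\medskip
\noindent\underline{\textbf{Condition $[C]$}}: $\Omega''(\theta)>0$ and $\ell(\Pi_\theta v)>0$ for every $\theta\in(-\delta,\delta)$.

\begin{rem}
The convex functions $N^{-1}\log\EXP(e^{\theta S_N})$ converge to $\Omega(\theta)$ by \eqref{Decomp} and $[C]$. Hence $\Omega'(0)=\lim\EXP(S_N)/N$, which is taken to be $0$, as in \cite{FH}. Let
\[
L=\lim_{\theta\uparrow\delta}\Omega(\theta)/\theta;
\]
this is the number written $\log\lambda(\delta)/\delta$ there. Since $\Omega(\theta)/\theta\leq\Omega'(\theta)$ for $\theta>0$, each $a\in(0,L)$ equals $\Omega'(\theta_a)$ for a unique $\theta_a\in(0,\delta)$. The rate function is
\[
I(a)=\sup_{0<\theta<\delta}[a\theta-\Omega(\theta)]=a\theta_a-\Omega(\theta_a),
\]
and differentiation gives $I'(a)=\theta_a$ and $I''(a)=1/\Omega''(\theta_a)$. Below, $r_1$ is the exponent in (B4) at $\theta=\theta_a$.
\end{rem}

For $f\in C^q(\reals)$ put
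\[
C^q_k(f)=\max_{0\leq j\leq q}\|f^{(j)}\|_{L^1}+\max_{0\leq j\leq k}\|x^jf\|_{L^1}.
\]
Let $\fF^q_{k,\alpha}$ consist of those $f$ for which $C^q_k(f)<\infty$ and $e^{-\alpha x}f^{(q)}(x)\to0$ as $x\to-\infty$. For any function $f$, write $f_\theta(x)=\frac1{2\pi}e^{-\theta x}f(x)$.

\begin{thm}\label{Weak}
Assume $[B]$ and $[C]$, and let $a\in(0,L)$. There are real polynomials $P_k^a$, with $\deg P_k^a\leq2k$, that have the following property. If $r\geq0$ and $q>\frac r{2r_1}$ are integers, $\alpha>\theta_a$ and $f\in\fF^q_{r+1,\alpha}$, then
\[
\EXP(f(S_N-aN))e^{I(a)N}=\sum_{k=0}^{\lfloor r/2\rfloor}\frac1{N^{k+1/2}}\int P_k^af_{\theta_a}\,dx+C^q_{r+1}(f_{\theta_a})\cdot o_{r,a}\big(N^{-\frac{r+1}2}\big).
\]
\end{thm}

\begin{thm}\label{Strong}
Let $r\geq0$ be an integer and $a\in(0,L)$. Assume $[B]$ and $[C]$, with $r_1>r/2$. Then
\[
\Prob(S_N\geq aN)e^{I(a)N}=\sum_{k=0}^{\lfloor r/2\rfloor}\frac{D_k(a)}{N^{k+1/2}}+o_{r,a}\big(N^{-\frac{r+1}2}\big),
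\]
with $D_k(a)=\frac1{2\pi}\int_0^\infty e^{-\theta_ax}P_k^a(x)\,dx$.
\end{thm}

The leading term does not require (B4).

\begin{thm}\label{First}
Assume {\rm(B1)--(B3)} and $[C]$, and let $a\in(0,L)$. Then
\[
\Prob(S_N\geq aN)e^{I(a)N}=\frac{\ell(\Pi_{\theta_a}v)\sqrt{I''(a)}}{\theta_a\sqrt{2\pi N}}\,\big(1+o(1)\big).
\]
\end{thm}

\begin{rem}
These statements contain Theorems 2.1, 2.2 and 2.3 of \cite{FH}. There, the first is stated for $q>\frac{r+1}{2r_1}+1$ and the second for $r\geq2$.
\end{rem}

\section{Proofs of the main results}\label{Proofs}

Conditions (B1)--(B3) and $[C]$ are in force throughout this section. Fix $a\in(0,L)$, and write $\theta=\theta_a$ and $\sigma^2=\Omega''(\theta)$. The finite positive measure
\[
\nu_N(A)=\lambda(\theta)^{-N}\,\EXP\big(e^{\theta S_N}1_A(S_N-aN)\big)
\]
satisfies
\begin{gather}
\EXP(f(S_N-aN))e^{I(a)N}=2\pi\int f_\theta\,d\nu_N,\label{Tilt}\\
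\phi_N(s):=\int e^{isx}\,d\nu_N(x)=e^{-iasN}\lambda(\theta)^{-N}\ell(\cL_{\theta+is}^Nv).\label{Char}
\end{gather}
Since $\Omega'(\theta)=a$, the functions
\[
Z(z)=\ell(\Pi_{\theta+z}v),\qquad H(z)=\frac{\Omega(\theta+z)-\Omega(\theta)-az}{z^2}
\]
are holomorphic near $0$, and $H(0)=\sigma^2/2$. Choose $\ve\in(0,\frac12)$ so small that for $|z|\leq\ve$ they are holomorphic, $\mathrm{Re}\,H(z)\geq\sigma^2/4$, and \eqref{Decomp} holds at $\theta+z$. Fix a smooth function $\chi:\reals\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We cut off the contribution of the leading eigenvalue to \eqref{Char} and measure what is left:
\[
\psi_N(s)=\chi(s/\ve)Z(is)e^{-Ns^2H(is)},\qquad \Delta_N(T)=\int_{-T}^T|\phi_N-\psi_N|\,ds.
\]
It is understood that $\psi_N(s)=0$ for $|s|\geq\ve$.

For an integer $q\geq1$, call $g\in L^1(\reals)$ \emph{$q$-regular} if it is right-continuous and its distributional derivative $D^qg$ is a finite measure. Let $V_q(g)$ be the total variation of that measure, and put
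\[
\|g\|_{q,r}=V_q(g)+\int(1+|x|)^{r+1}|g(x)|\,dx.
\]
All three theorems follow from the next two lemmas. We first show how they are used, and then prove them.

\begin{lem}\label{Spectral}
For fixed $T$, the quantity $\Delta_N(T)$ decays faster than every power of $N$. If {\rm(B4)} holds, then so does $\Delta_N(N^\rho)$ for each $\rho\in(0,r_1)$.
\end{lem}

\begin{lem}\label{Main}
There are real polynomials $P_k^a$, with $\deg P_k^a\leq2k$ and $P_0^a=Z(0)\sqrt{2\pi}/\sigma$, such that for all $r\geq0$, all $N,T\geq1$ and all $q$-regular $g$ with $\|g\|_{q,r}<\infty$,
\begin{equation}\label{Estimate}
\bigg|2\pi\int g\,d\nu_N-\sum_{k=0}^{\lfloor r/2\rfloor}\frac{\int P_k^a\,g\,dx}{N^{k+1/2}}\bigg|
\leq C\|g\|_{q,r}\bigg(\frac1{T^q\sqrt N}+\Delta_N(T)+\frac1{N^{(r+2)/2}}\bigg).
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Weak}]
For $j<q$, both $f^{(j)}$ and $f^{(j+1)}$ are integrable, so $f^{(j)}(x)=\int_{-\infty}^xf^{(j+1)}$. Descending from $j=q$, we get $f^{(j)}(x)=\cO(e^{\alpha x})$ as $x\to-\infty$ for all $j\leq q$, with constants depending on $f$. Since $\alpha>\theta>0$, Leibniz's rule gives $C^q_{r+1}(f_\theta)<\infty$.

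Let $q_0\leq q$ be the least integer exceeding $r/(2r_1)$. Then $f_\theta$ is $q_0$-regular and $\|f_\theta\|_{q_0,r}\leq2^{r+1}C^q_{r+1}(f_\theta)$. Choose $\rho$ with $r/(2q_0)<\rho<r_1$, and apply \eqref{Estimate} to $f_\theta$, with $q_0$ in place of $q$ and $T=N^\rho$. Each of the three terms in the bracket is $o(N^{-(r+1)/2})$, the second by Lemma~\ref{Spectral}. Now use \eqref{Tilt}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Spectral}]
In this proof constants may depend on the fixed number $T$. Suppose that operators $A_s$ depend continuously on $s$ in a compact set and have spectral radii less than $1$. Then $\|A_s^N\|\leq Ce^{-cN}$ uniformly in $s$, for some $c>0$. Indeed, at each point some power of $A_s$ has norm less than $1/2$, this persists on a neighbourhood, and finitely many neighbourhoods cover the set.

Apply this to $\Lambda_{\theta+is}/\lambda(\theta)$ for $|s|\leq\ve$ and, using (B3), to $\cL_{\theta+is}/\lambda(\theta)$ for $\ve\leq|s|\leq T$. On the second range, $\phi_N-\psi_N=\phi_N=\cO(e^{-cN})$. On the first, \eqref{Decomp} and \eqref{Char} give
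\[
\phi_N(s)-\psi_N(s)=\big(1-\chi(s/\ve)\big)Z(is)e^{-Ns^2H(is)}+\cO(e^{-cN}).
\]
This is also exponentially small, because $1-\chi(s/\ve)=0$ for $|s|\leq\ve/2$. The first claim follows.

For the second, let $m=\lceil N^{\rho/r_1}\rceil$, with $N$ so large that $m>N_0$ and $m^{-r_2}\leq1/2$. Write $N$ as a sum of $\lfloor N/m\rfloor$ integers $n\geq m$. If $K\leq|s|\leq N^\rho$, then $|s|\leq n^{r_1}$ for each of them, so $\|\cL^n_{\theta+is}\|\leq\lambda(\theta)^n/2$ by (B4). Multiplying these bounds gives
\[
\Delta_N(N^\rho)\leq\Delta_N(K+1)+CN^\rho\,2^{-\lfloor N/m\rfloor},
\]
and $N/m\sim N^{1-\rho/r_1}$ is a positive power of $N$.
\end{proof}

The proof of Lemma~\ref{Main} uses the following truncated inversion formula. It involves no frequency outside $[-T,T]$.

\begin{lem}\label{Trunc}
Let $\nu$ be a finite positive measure on $\reals$ and $\phi(s)=\int e^{isx}\,d\nu(x)$. If $g$ is $q$-regular and $T>0$, then
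\[
\bigg|2\pi\int g\,d\nu-\int\wh g(s)\chi(s/T)\phi(s)\,ds\bigg|\leq\frac{C_qV_q(g)}{T^q}\int_{-T}^T|\phi(s)|\,ds,
\]
where $C_q$ depends only on $q$ and $\chi$.
\end{lem}

\begin{proof}
Let $\eta$ be the Schwartz function with $\wh\eta=\chi$, and let $\eta_T(x)=T\eta(Tx)$. By Fourier inversion and Fubini's theorem, the left side equals $2\pi|\int(g-g*\eta_T)\,d\nu|$.

Let $\tau=\delta_0-\eta\,dx$, where $\delta_0$ is the unit mass at $0$. Its Fourier transform $1-\chi$ vanishes near $0$, so all its moments vanish. Hence it has the $q$-fold primitive
\[
R(x)=\int_{y\leq x}\frac{(x-y)^{q-1}}{(q-1)!}\,d\tau(y)=-\int_{y>x}\frac{(x-y)^{q-1}}{(q-1)!}\,d\tau(y).
\]
The first expression for $x<0$ and the second for $x\geq0$ show that
\[
|R(x)|\leq\int_{|y|\geq|x|}|y|^{q-1}|\eta(y)|\,dy,
\]
so $R$ is bounded and rapidly decreasing. The function
\[
w(x)=\int_{-1}^1(1-|s|)^2e^{isx}\,ds=\frac{4(x-\sin x)}{x^3}
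\]
is continuous, strictly positive, and asymptotic to $4/x^2$ at infinity. Therefore $|R|\leq C_qw$. Since $\nu$ is positive, for every $y$ we get
\begin{equation}\label{Conc}
\int|R(T(x-y))|\,d\nu(x)\leq C_q\int_{-1}^1(1-|s|)^2e^{-iTsy}\phi(Ts)\,ds\leq\frac{C_q}T\int_{-T}^T|\phi|\,ds.
\end{equation}

The $q$th derivative of $T^{1-q}R(Tx)$ is $\delta_0-\eta_T\,dx$. Moving the derivatives across the convolution gives
\[
g(x)-g*\eta_T(x)=T^{1-q}\int R(T(x-y))\,D^qg(dy).
\]
This holds almost everywhere, as the two sides are integrable and have the same Fourier transform. It then holds everywhere, as both are right-continuous. Integrate it against $\nu$ and apply \eqref{Conc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Main}]
Since $|\psi_N(s)|\leq Ce^{-N\sigma^2s^2/4}$, we have $\int_{-T}^T|\phi_N|\,ds\leq CN^{-1/2}+\Delta_N(T)$. Apply Lemma~\ref{Trunc} to $\nu_N$, and then replace $\phi_N$ by $\psi_N$ on its left side, at a cost of at most $\|g\|_{L^1}\Delta_N(T)$. As $\chi(s/T)=1$ on the support of $\psi_N$, Fubini's theorem gives
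\begin{equation}\label{Density}
\bigg|2\pi\int g\,d\nu_N-\int g\,p_N\,dx\bigg|\leq C\|g\|_{q,r}\bigg(\frac1{T^q\sqrt N}+\Delta_N(T)\bigg),
\end{equation}
where $p_N(x)=\int e^{-isx}\psi_N(s)\,ds$.

It remains to expand $p_N$. The substitution $s=u/\sqrt N$ gives
\[
p_N(x)=\frac1{\sqrt N}\int\Psi\Big(\frac u{\sqrt N},u,x\Big)\,du,\qquad\Psi(s,u,x)=\chi(s/\ve)Z(is)e^{-isx-u^2H(is)}.
\]
Regard $s,u,x$ as independent real variables. For all their values,
\begin{equation}\label{Deriv}
|\partial_s^j\Psi(s,u,x)|\leq C_j(1+|x|+u^2)^je^{-\sigma^2u^2/4}.
\end{equation}
Expand $\Psi$ to order $r$ in $s$ about $0$, put $s=u/\sqrt N$, and integrate in $u$. Bounding the Taylor remainder by \eqref{Deriv}, we obtain, uniformly in $x$,
\begin{equation}\label{Taylor}
p_N(x)=\sum_{j=0}^r\frac1{j!\,N^{(j+1)/2}}\int u^j\,\partial_s^j\Psi(0,u,x)\,du+\cO\bigg(\frac{(1+|x|)^{r+1}}{N^{(r+2)/2}}\bigg).
\end{equation}
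The terms with odd $j$ vanish, because $\Psi$ is even in $u$. Write the term with $j=2k$ as $P_k^a(x)N^{-k-1/2}$. Inserting \eqref{Taylor} into \eqref{Density} proves \eqref{Estimate}.

Finally, \eqref{Deriv} allows us to take $\partial_s^{2k}$ outside the integral. Since $\int u^{2k}e^{-hu^2}du=\Gamma(k+\frac12)h^{-k-1/2}$ for $\mathrm{Re}\,h>0$,
\begin{equation}\label{Poly}
P_k^a(x)=\frac{(-1)^k\,\Gamma(k+\frac12)}{(2k)!}\,\frac{d^{2k}}{dz^{2k}}\bigg[\frac{Z(z)e^{-zx}}{H(z)^{k+1/2}}\bigg]_{z=0}.
\end{equation}
This is a polynomial of degree at most $2k$, with the stated value for $k=0$. It is real because $Z$ and $H$ are positive for small real $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Strong}]
Take $f=1_{[0,\infty)}$ in \eqref{Tilt}. The function $g=f_\theta$ is right-continuous, decays exponentially, and has derivative $Dg=\frac1{2\pi}\delta_0-\theta g\,dx$. So it is $1$-regular and $\|g\|_{1,r}<\infty$. Apply \eqref{Estimate} with $q=1$ and $T=N^\rho$, where $r/2<\rho<r_1$. By Lemma~\ref{Spectral}, its right side is $o(N^{-(r+1)/2})$.
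\end{proof}

\begin{proof}[Proof of Theorem~\ref{First}]
Apply \eqref{Estimate} to the same $g$, with $q=1$, $r=0$ and $T$ fixed. By the first part of Lemma~\ref{Spectral},
\[
\limsup_{N\to\infty}\bigg|\sqrt N\,\Prob(S_N\geq aN)e^{I(a)N}-\frac{Z(0)}{\theta\sigma\sqrt{2\pi}}\bigg|\leq\frac CT.
\]
Let $T\to\infty$, and recall that $Z(0)=\ell(\Pi_\theta v)>0$ and $1/\sigma^2=I''(a)$.
\end{proof}

\begin{rem}
Integrating \eqref{Poly} against $e^{-\theta x}/(2\pi)$ over $[0,\infty)$ gives the coefficients of the strong expansion:
\begin{equation}\label{Coeff}
D_k(a)=\frac{(-1)^k\,\Gamma(k+\frac12)}{2\pi\,(2k)!}\,\frac{d^{2k}}{dz^{2k}}\bigg[\frac{Z(z)}{(\theta+z)H(z)^{k+1/2}}\bigg]_{z=0}.
\end{equation}
\end{rem}

\section{Examples}\label{Eg}

For Markov chains and dynamical systems we refer to \cite[Section 4]{FH}, since the hypotheses are unchanged. We revisit the first two examples of that section to illustrate \eqref{Coeff} and the lower smoothness requirement.

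Let the $X_n$ be iid copies of a centred non-lattice variable $X$ for which $\lambda(z)=\EXP(e^{zX})$ exists when $|\mathrm{Re}\,z|<\delta$. Let $\cL_z$ be multiplication by $\lambda(z)$ on $\Ban=\complex$, with $v=1$ and $\ell$ the identity. Then (B1)--(B3) and $[C]$ hold, and $Z\equiv1$. If $X'$ is an independent copy of $X$, then for every $M>0$,
\begin{equation}\label{Symm}
\begin{split}
\lambda(\theta)^2-|\lambda(\theta+is)|^2&=\EXP\Big(e^{\theta(X+X')}\big[1-\cos(s(X-X'))\big]\Big)\\
&\geq e^{-|\theta|M}\Big(1-|\lambda(is)|^2-2\,\Prob(|X+X'|>M)\Big).
\end{split}
\end{equation}

\subsection{iid random variables with Cram\'er's condition}
Suppose that $\limsup_{|s|\to\infty}|\lambda(is)|<1$. Taking $M$ large in \eqref{Symm} shows that $|\lambda(\theta+is)|/\lambda(\theta)$ stays away from $1$ for large $|s|$. Thus (B4) holds for every $r_1$, and Theorem~\ref{Strong} gives expansions of all orders, as in \cite{BaR}. With $\theta=\theta_a$ and $\kappa_j=\Omega^{(j)}(\theta)$, we have $H(z)=\sigma^2/2+\kappa_3z/6+\kappa_4z^2/24+\cdots$, and \eqref{Coeff} yields the classical first correction
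\[
\frac{D_1(a)}{D_0(a)}=\frac{\kappa_4}{8\sigma^4}-\frac{5\kappa_3^2}{24\sigma^6}-\frac{\kappa_3}{2\theta\sigma^4}-\frac1{\theta^2\sigma^2}.
\]

\subsection{Bounded $l$-Diophantine iid random variables}
Suppose that $X$ is bounded and that $|\lambda(is)|\leq1-c|s|^{-l}$ for large $|s|$, where $c,l>0$. For large $M$ the probability in \eqref{Symm} vanishes. Hence $|\lambda(\theta+is)|\leq\lambda(\theta)\exp(-c_\theta|s|^{-l})$ for large $|s|$, with $c_\theta>0$, and (B4) holds for every $r_1<1/l$. Theorem~\ref{Weak} now gives the weak expansion of order $r$ for test functions with $q>rl/2$ derivatives. Theorem~\ref{Strong} gives the strong expansion when the same inequality holds with $q=1$, that is, for $r<2/l$.

\end{document}
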